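# Exact stability thresholds and K-moduli wall crossing for the Fano threefolds of family 3.11

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the blow-up of $\mathbb P^3$ at a point $p$ and then along an elliptic quartic through $p$, and let $F$ be the exceptional divisor over $p$. We compute $\delta(X,cF)$ for every $c\in[0,1)$, for all smooth $X$ and for their nodal, cuspidal and tacnodal degenerations. We deduce the K-moduli stack of these pairs for every rational $c$. It is $\overline{\mathcal M}_{1,2}$, then $\mathcal P(2,3,4)$, then empty, and both walls are irrational. The case $c=0$ sharpens a theorem of Cheltsov, Kaloghiros, Śmiech and Zhao.

## 1. Introduction

We work over $\mathbb C$. Let $C\subset\mathbb P^3$ be a $(2,2)$-complete intersection curve and $p\in C$. Call $(C,p)$ *admissible* if

- $C$ is integral, or is the union of a twisted cubic and a secant or tangent line; and
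- $p$ is a smooth point of $C$ that lies on no line contained in $C$.

The singularities of such a curve are nodes, cusps or tacnodes. Call $p$ a *flex* if some plane meets $C$ with multiplicity $4$ at $p$.

Let $X$ be the blow-up of $\mathrm{Bl}_C\mathbb P^3$ along the fibre over $p$, with exceptional divisor $F$. Smooth curves $C$ give Mori–Mukai family 3.11.

### Previous results

Fujita [F] proved that a general member of the family is K-stable, by estimating local $\delta$-invariants.

The strongest result I know is due to Cheltsov, Kaloghiros, Śmiech and Zhao [CKSZ, Theorems 1.1, 1.2]. They prove that:

- the K-semistable limits of the family come exactly from admissible pairs with $C$ at worst nodal, and all are K-stable;
- these form a smooth Deligne–Mumford component of the K-moduli stack;
- its coarse space is $\overline{\mathfrak M}^{\rm GIT}(5/21)$, where $\overline{\mathfrak M}^{\rm GIT}(t)$, $0<t\le 1/3$, is a variation of GIT quotients of pairs $(C,p)$ with one interior wall, at $t=2/7$.

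They do not compute $\delta(X)$, and they give no K-stability interpretation of the second GIT chamber.

### New results

For $c\in[0,1)$ put
$$b=1+c,\quad h=1-c,\quad V=32-3b^2-b^3,\quad P=24-3b^2,\quad N=b^2(6-b^2).$$

**Theorem A.** *Let $(C,p)$ be admissible and $c\in[0,1)$. Then*
$$\delta(X,cF)=\frac{V}{V-\mu},$$
*where $\mu$ is the least of the following numbers that apply.*

| number | applies |
|---|---|
| $\mu_F=\dfrac{31-24b^2+3b^4}{4(1-c)}$ | always |
| $\mu_O=\dfrac{P-3N}{2(3-c)}$ | always |
| $\dfrac{2P-7N}{4(4-c)}$ | if $p$ is a flex |
| $N/8$ | if $C$ has a node |
| $(7N-2P)/20$ | if $C$ has a cusp |
| $(3N-P)/6$ | if $C$ has a tacnode |

The function $t(c)=N/P$ is strictly increasing, and $t(0)=5/21$. It takes the values $2/7$ and $1/3$ at the irrational numbers
$$c_1=\sqrt{\frac{24-4\sqrt{15}}7}-1\approx0.1025,\qquad c_2=\sqrt{\frac{7-\sqrt{17}}2}-1\approx0.1994 .$$

For rational $c$, consider the K-semistable pairs $(X,cF)$ with $X$ smooth. Let $\mathcal K_c$ be the closure of this locus in the K-moduli stack of log Fano pairs, with its reduced structure. Thus $\mathcal K_0$ is the stack studied in [CKSZ].

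**Theorem B.** *Let $c\in[0,1)$ be rational. Then, as stacks,*
$$\mathcal K_c\simeq\begin{cases}\overline{\mathcal M}_{1,2},&0\le c<c_1,\\ \overline{\mathcal M}_{1,2}(1)\simeq\mathcal P(2,3,4),&c_1<c<c_2,\\ \varnothing,&c>c_2,\end{cases}$$
*where $\overline{\mathcal M}_{1,2}(1)$ is Smyth's stack of $1$-stable curves.*

*In the first range, $\mathcal K_c$ parametrizes the admissible pairs with $C$ at worst nodal. In the second, it parametrizes the admissible pairs in which $C$ has no tacnode and $p$ is not a flex. In both ranges all members are K-stable, $\mathcal K_c$ is a connected component of the reduced K-moduli stack, and its coarse space is $\overline{\mathfrak M}^{\rm GIT}(t(c))$.*

So both GIT chambers are K-moduli chambers. This is an explicit instance of the non-proportional wall crossing of Liu–Zhou [LZ]. At the two irrational walls, Theorem A decides K-semistability of every admissible pair; I do not discuss the moduli stacks there.

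Taking $c=0$ in the two theorems gives the optimal uniform form of the stability statement in [CKSZ].

**Corollary C.** *Every K-semistable limit $X$ of family 3.11 satisfies*
$$\delta(X)=\begin{cases}64/63&\text{if $p$ is a flex},\\ 224/219&\text{if $p$ is not a flex and $X$ is singular},\\ 28/27&\text{if $p$ is not a flex and $X$ is smooth}.\end{cases}$$

### Method and credit

The proofs use [CKSZ] only to identify the coarse spaces with the GIT quotients defined there. They use no K3 surfaces, local volume bounds or Hilbert schemes of curves.

Away from finitely many special points we prove non-sharp Abban–Zhuang estimates, which also hold on three singular models with $\mathbb G_m$-action. At a special point we degenerate to one of these models. There the action reduces the problem to nearby points and one explicit valuation.

The surfaces used in Cases 1, 3 and 5(a) of §4 follow Fujita's treatment of smooth $X$ with $c=0$. As I recall, $64/63$ also appears in [F] as the local threshold at the most special point of his example, and I claim no novelty for that local value.

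## 2. Equations and weighted blow-ups

Let $Z=\mathbb P^1\times\mathrm{Bl}_p\mathbb P^3$, and let $H_i$ be the pullback of the hyperplane class of $\mathbb P^i$ for $i=1,2,3$. The Cox ring $R$ of $Z$ has generators

- $u_0,u_1$ of class $H_1$;
- $x,y,z$ of class $H_2$;
- $w$ of class $H_3$ and $v$ of class $H_3-H_2$.

The map to $\mathbb P^3$ is $[vx:vy:vz:w]$. Write the quadrics defining $C$ as $Q_i=w\ell_i+q_i$, where $\ell_i,q_i$ are forms in $x,y,z$. Then
$$X=\{\Phi=0\},\qquad\Phi=w\ell+vq,\qquad \ell=u_0\ell_0+u_1\ell_1,\quad q=u_0q_0+u_1q_1 .$$
We have $F=\{v=0\}\simeq\mathbb F_1$, and
$$L:=-K_X-cF=H_1+bH_2+hH_3$$
is ample.

The threefold $X$ has one isolated $cA$ singularity over each singular point of $C$ and is smooth elsewhere. Hence $(X,cF)$ is a log Fano pair. For $\xi\in X$, let $\bar\xi$ be its image in $\mathbb P^3$, and let $Q_\xi$ be the quadric given by its image in $\mathbb P^1$. For admissible pairs every quadric of the pencil has rank at least $3$, since $C$ has a non-planar component.

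On $X$ there are regular sections
$$g=\frac{\ell}{v}=-\frac qw,\qquad \varepsilon=\frac{w\ell_1+vq_1}{u_0}=-\frac{w\ell_0+vq_0}{u_1},\qquad g\varepsilon=\ell_0q_1-\ell_1q_0 .$$
No line through $p$ lies in $C$, so $\ell_0,\ell_1,q_0,q_1$ have no common zero. Hence both $C$ and $C_F:=\{\ell=q=0\}\subset F$ project isomorphically onto the plane cubic $\Gamma=\{\ell_0q_1=\ell_1q_0\}$.

The curve $C_F$ is anticanonical on $F$, so it meets the negative section in a single point $O$. We call $O$ and the singular points of $X$ *special*.

For a divisorial valuation $\nu$, let $A(\nu)$ be its log discrepancy for $(X,cF)$, and let $S(\nu)$ be its expected vanishing order for $L$. Then $\delta=\inf A/S$. The pair is K-semistable if and only if $\delta\ge1$, and K-stable if and only if $\delta>1$ [X].

For fixed $\nu$, both $A(\nu)$ and $S(\nu)$ are continuous in $c$. So it suffices to prove Theorem A for rational $c$, which we now assume. Throughout, $m$ is large and divisible, so that $H^0(X,mL)=(R/\Phi)_{mL}$.

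### A weight formula

Give the variables weights $\omega_{u_0},\dots,\omega_w$. Let $\Phi_0$ be the part of $\Phi$ of lowest weight, and let $\omega$ be that weight. Put
$$U=\omega_{u_0}+\omega_{u_1},\qquad \Sigma=\omega_x+\omega_y+\omega_z,\qquad A_{\rm wt}=U+\Sigma+\omega_w+h\omega_v-\omega .$$
Let $S_{\rm wt}$ be the limit of $1/m$ times the mean weight of $(R/\Phi_0)_{mL}$.

**Lemma 1.** *We have $L^3=V$ and*
$$V(A_{\rm wt}-S_{\rm wt})=P\Big(\frac{U+\Sigma+\omega_v+\omega_w}2-\omega\Big)+\frac N4\,(3\omega_w-3\omega_v-\Sigma).\tag{1}$$

*Proof.* A monomial of class $kH_1+bH_2+(a-b)H_3$ is $v^{r-b}w^{a-r}$ times a monomial of bidegree $(k,r)$ in $(u_0,u_1;x,y,z)$, with $b\le r\le a$. Up to a common factor $1/6$, the leading terms of their number and of their total weight are
$$\Pi=k(a^3-b^3),\qquad\Psi=3k\int_b^a r^2\Big(\frac{kU}2+\frac{r\Sigma}3+(a-r)\omega_w+(r-b)\omega_v\Big)dr .$$
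The equation has degree $(k,a,b)=(1,2,1)$. Put $\partial=\partial_k+2\partial_a+\partial_b$ and evaluate at $k=1$, $a=2$. This gives $L^3=\partial\Pi=V$ and $VS_{\rm wt}=\partial\Psi-\omega\Pi$. Explicitly,
$$\begin{aligned}VS_{\rm wt}={}&(V-\tfrac P2)U+(20-b^3-\tfrac{b^4}4)\Sigma+(20-6b^2-b^3+\tfrac{3b^4}4)\omega_w\\&+(52-32b+b^3+\tfrac{b^4}4)\omega_v-(8-b^3)\omega .\end{aligned}$$
Subtracting this from $VA_{\rm wt}$ gives (1). ∎

Suppose that $\Phi_0$ is irreducible, that the four coordinates of a standard chart of $Z$ have positive weights, and that the other three variables have weight $0$. The associated graded ring $R/\Phi_0$ is then a domain. So the weight filtration is the valuation of the weighted blow-up of the origin of the chart. In the cases below, adjunction gives $A=A_{\rm wt}$, and we have $S=S_{\rm wt}$.

### Three models

Define
$$\begin{aligned}X_{\rm tac}&:\ u_0(wx+vz^2)+u_1(wy+vxz)=0,\\ X_{\rm cusp}&:\ u_0(wx+vz^2)+u_1(wy+vx^2)=0,\\ X_{\rm node}&:\ u_0(w\ell_0(x,z)+vxz)+u_1wy=0,\end{aligned}$$
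where $w\ell_0+xz$ has rank $3$.

The first two models are admissible. In the third, $C$ is the nodal union of a conic through $p$ and two lines. Everything above applies to $X_{\rm node}$, except that its pencil contains one quadric of rank $2$, namely $wy$.

**Lemma 2.** *At each special point of an admissible $X$ there are coordinates for which the following table holds. The chart is $u_1=z=w=1$ in the first two rows and $u_0=y=v=1$ in the others.*

| point | weights | $\{\Phi_0=0\}$ | $A$ | $V(A-S)$ |
|---|---|---|---|---|
| $O$, non-flex | $(u_0,v,x,y)=(1,1,1,2)$ | $X_{\rm tac}$ | $3-c$ | $(P-3N)/2$ |
| $O$, flex | $(u_0,v,x,y)=(2,1,1,3)$ | $X_{\rm cusp}$ | $4-c$ | $(2P-7N)/4$ |
| node | $(u_1,x,z,w)=(1,1,1,1)$ | $X_{\rm node}$ | $2$ | $N/4$ |
| cusp | $(u_1,x,z,w)=(2,2,3,4)$ | $X_{\rm cusp}$ | $5$ | $(7N-2P)/4$ |
| tacnode | $(u_1,x,z,w)=(1,1,2,3)$ | $X_{\rm tac}$ | $3$ | $(3N-P)/2$ |

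*The last two entries of the first row are also valid when $p$ is a flex.*

*Proof.* *The point $O$.* The tangent line at $p$ is not in $C$. So we may take
$$Q_0=wx+z^2+q_0',\qquad Q_1=wy+\alpha xz+\beta x^2,$$
with $q_0'\in(x,y)\subset\mathbb C[x,y,z]$. Here $(\alpha,\beta)\ne0$ by the rank condition, and $p$ is a flex exactly when $\alpha=0$. After rescaling, this gives the first two limits. If $\alpha=0$, the weights of the first row give $\Phi_0=u_0(wx+vz^2)+u_1wy$, which is still irreducible.

*A node.* Put the node at $[0:1:0:0]$. Let $Q_0$ be the quadric singular there, and let $Q_1$ be any other member of the pencil. The line joining the node to $p$ lies in $Q_0$, hence not in $Q_1$. We may therefore arrange
$$Q_0=w\ell_0(x,z)+xz,\qquad Q_1=wy+q_1(x,z).\tag{2}$$

*A cusp or tacnode.* The curve $C$ is projectively equivalent to the curve of the corresponding model, and $w(p)\neq0$. Move $p$ to $[0:0:0:1]$ by adding multiples of $w$ to $x,y,z$. This does not change the initial forms, since $w$ has the largest weight.

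The numerical entries follow from (1). ∎

## 3. Tools

For $\xi\in X$, let $\delta_\xi$ be the infimum of $A/S$ over divisorial valuations whose centre contains $\xi$. Define the *margin*
$$\mu_\xi=V(1-1/\delta_\xi).$$
Theorem A says that $\inf_\xi\mu_\xi=\mu$. For the point $O$ we will avoid this notation, so that $\mu_O$ always means the number in Theorem A.

### Refinement

We use the following form of [AZ, §3]. Let $\xi$ be a smooth point of $X$. Let $T$ be a smooth surface in $X$ through $\xi$, or the exceptional divisor of the blow-up of a smooth curve through $\xi$ in the smooth locus. Assume $T=F$ or $\xi\notin F$.

The graded pieces of $H^0(mL)$ for $\operatorname{ord}_T$ form a multigraded linear series $W$ on $T$, and
$$\delta_\xi\ge\min\Big\{\frac{A(T)}{S(T)},\ \inf_\nu\frac{A_T(\nu)}{S(W;\nu)}\Big\}.\tag{3}$$
Here $\nu$ runs over divisorial valuations on $T$ whose centre contains a point over $\xi$.

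Let $\eta\in f\subset T$ with $f$ a smooth curve. Let $(\sigma_1,\sigma_2)$ be the mean value on $W$ of the valuation of this flag. For every $\nu$ whose centre contains $\eta$,
$$S(W;\nu)\le\sigma_1\nu(f)+\sigma_2\big(A_T(\nu)-\nu(f)\big)\le\max(\sigma_1,\sigma_2)A_T(\nu).\tag{4}$$
This follows by choosing bases compatible with both $\nu$ and $f$ and applying inversion of adjunction. If $W$ is monomial in local coordinates at $\eta$ and $f$ is a coordinate axis, then the $\sigma_i$ are the mean exponents.

Similarly, if $f$ is the exceptional curve of the blow-up of a point of $T$, then at that point
$$S(W;\nu)/A_T(\nu)\le\max\Big(\sigma_1/2,\ \sup_{\eta\in f}\sigma_2\Big).$$

In each application we list explicit subspaces of the graded pieces, with all exponents divided by $m$. Their volumes will satisfy $3\int\mathrm{vol}=V$. So their total codimension is $o(m^3)$, and they compute the same mean values as $W$.

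We write $[\,\cdot\,]$ for $V$ times a mean value. We also use repeatedly that a curve with at worst nodes, cusps and tacnodes has log canonical threshold at least $3/4$.

### Degeneration

An *eigenbasis divisor* on $X_0=\{\Phi_0=0\}$ is a divisor $\frac1{md}\sum_{i=1}^d\operatorname{div}(s_i)$, where $s_1,\dots,s_d$ is a basis of $(R/\Phi_0)_{mL}$ consisting of weight vectors.

**Lemma 3.** *Let $\xi\in X$ be the origin of a standard chart. Choose rational weights, of any signs, such that $X_0$ is integral and is normal at $\xi$. Suppose $(X_0,cF+\lambda D)$ is lc at $\xi$ for all eigenbasis divisors $D$ and all large divisible $m$. Then $\delta_\xi(X,cF)\ge\lambda$. The weights may depend on $m$.*

*Proof.* Let $\nu$ be a divisorial valuation on $X$ whose centre contains $\xi$. Choose a basis of $H^0(X,mL)$ compatible with both $\nu$ and the weight filtration. Its basis type divisor $D'$ satisfies $\nu(D')=S_m(\nu)$.

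The one-parameter subgroup fixes $\xi$ and degenerates $D'$ to an eigenbasis divisor. By inversion of adjunction in this family, $(X,cF+\lambda D')$ is lc at $\xi$. Thus $A(\nu)\ge\lambda S_m(\nu)$. Let $m\to\infty$. ∎

By perturbing the weights generically, for each $m$, without changing $\Phi_0$, we may assume that the $s_i$ are eigenvectors for the whole diagonal torus preserving $X_0$.

**Lemma 4.** *Let $\xi\in X$ be the origin of a standard chart. Choose weights for which $X_0$ is one of the three models, and let $U_0\subset X_0$ be the chart at $\xi$. Put $\mu'=\inf_{\eta\in U_0\setminus\{\xi\}}\mu_\eta(X_0)$.*

1. *If the four weights on the chart are positive, then $\mu_\xi(X)\ge\min\{\mu',\,V(A_{\rm wt}-S_{\rm wt})/A_{\rm wt}\}$.*
2. *If they are nonzero and of both signs, then $\mu_\xi(X)\ge\mu'$.*

*Proof.* Let $\lambda>0$ be rational and smaller than the asserted bound for $\delta_\xi$. Let $D$ be an eigenbasis divisor and put $\Delta=cF+\lambda D$.

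For any $\epsilon>0$ and $m\gg0$, one has $S_m\le(1+\epsilon)S$ uniformly in the valuation [BJ]. So $(U_0,\Delta)$ is lc away from $\xi$. In case 1, the weight valuation also has nonnegative log discrepancy for $(U_0,\Delta)$.

Suppose $(U_0,\Delta)$ is not lc. An equivariant log resolution gives a $\mathbb G_m$-invariant divisorial valuation $\nu$, centred at $\xi$, with negative log discrepancy. Consider its standard twists (see [X, Chapter 6]), defined on eigenfunctions by
$$\nu_s(f)=\nu(f)+s\operatorname{wt}(f).$$
The valuation $\nu_s$ has a centre on $U_0$ exactly when it is nonnegative on the four coordinates. This defines a closed interval $I\ni0$.

On $I$, the function $s\mapsto A_{U_0,\Delta}(\nu_s)$ is affine. Indeed, write $\mathbb C(U_0)=K(\tau)$, with $K$ the invariant field and $\tau$ an eigenfunction. A pluricanonical form defining $(U_0,\Delta)$ has the shape $\tau^\chi(d\tau/\tau)^{k}\wedge\Omega$ with $\Omega$ defined over $K$, and twisting changes only the value of $\tau$.

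At a finite endpoint of $I$ the centre is not $\xi$, so the function is nonnegative there. In case 2, $I$ is compact. In case 1, $I=[s_0,\infty)$, and the slope is the log discrepancy of the weight valuation, which is nonnegative. In both cases the function is nonnegative at $0$, a contradiction. Now apply Lemma 3. ∎

### A comparison function

Put $\mu_*=\min(\mu_F,\mu_O)$ and $\theta=1-4c-2c^2$. Then
$$\mu_*\le\theta\le1 .\tag{5}$$
Indeed, for $c\le\frac12$,
$$\theta-\mu_O=\frac{c\,(4-c-8c^2-3c^3)}{2(3-c)}\ge0 .$$
For $c\ge\frac12$,
$$\mu_F=\frac{3(4-b^2)^2-17}{4(1-c)}\le-\frac{125}{64(1-c)}\le-5c\le\theta .$$

## 4. Points that are not special

**Proposition 5.** *Let $\xi$ be a non-special point of an admissible $X$, or a point of the chart $u_0yv\neq0$ of $X_{\rm node}$ other than the origin. Then $\mu_\xi\ge\mu_*$.*

In both situations $Q_\xi$ has rank at least $3$. The proof has five cases, according to the position of $\bar\xi$.

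The first two cases use the following series on $\mathbb F_1=\{u_0t_1+u_1t_2=0\}\subset\mathbb P^1\times\mathbb P^2$. Let $e$ be the negative section and $p'=[0:1:0]$. For $0\le\kappa\le\beta$, let $W(\alpha,\beta,\kappa)$ be the restriction of the forms of bidegree $(\alpha,\beta)$ that have multiplicity at least $\kappa$ along $\mathbb P^1\times p'$. It is spanned by the monomials $t_1^it_2^jt_3^n$ with
$$i+j+n=\alpha+\beta,\qquad i+j\ge\alpha,\qquad i+n\ge\kappa .$$
The order along $e$ is $\beta-n$. Integrating over this polygon with twice the Lebesgue measure gives
$$\mathrm{vol}=\beta^2+2\alpha\beta-\kappa^2,\qquad\int n=\alpha\beta^2+\frac{\beta^3-\kappa^3}3,\qquad\int i=\alpha^2\beta+\int n.\tag{6}$$

### Case 1: $\xi\in F\setminus\{O\}$

Take $T=F$ and $r=b+\operatorname{ord}_F$.

- For $b\le r\le2$, take $v^{r-b}w^{2-r}$ times forms of bidegree $(1,r)$. These give $W(1,r,0)$.
- For $2\le r\le3$, take $v^{r-b}g^{r-2}$ times forms of bidegree $(3-r,4-r)$. These give $W(3-r,4-r,0)$ with fixed part $(r-2)C_F$.

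By (6), the total volume is $V$ and $[r]=\frac{225}4-2b^3-\frac34b^4$. Hence
$$V\big(1-S(F)/A(F)\big)=(2V-[r])/h=\mu_F.\tag{7}$$
The fixed part contributes $\frac{17}4C_F$. For the moving part,
$$[n]=20-b^3-\tfrac{b^4}4,\qquad[i]=[j]=[n]+I,\qquad[\operatorname{ord}_e]=\tfrac{111}4-b^3-\tfrac{b^4}2,$$
where $I=\frac{31}4-\frac32b^2\in[\frac74,\frac{25}4]$. The moving part is invariant under $\operatorname{Aut}(\mathbb F_1)$, so we may assume $\xi$ is torus-fixed.

If $\xi\in e$, then $\xi\notin C_F$. The two margins given by (4) are
$$V-[i]=3-2c+c^3+\tfrac14c^4,\qquad V-[\operatorname{ord}_e]=\tfrac74-4c+2c^3+\tfrac12c^4 .$$
Both are at least $\theta$.

If $\xi\notin e$, let $f$ be the fibre through $\xi$. Then $f\not\subset C_F$, since $Q_\xi$ contains no plane. As $f\cdot C_F=2$, the pair $(F,f+\frac12C_F)$ is lc at $\xi$. By (4),
$$\begin{aligned}VS(W;\nu)&\le[n]A_F(\nu)+I\,\nu\big(f+\tfrac12C_F\big)+\big(\tfrac{17}4-\tfrac I2\big)\nu(C_F)\\&\le\Big([n]+\frac{I+17}3\Big)A_F(\nu).\end{aligned}$$
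The resulting margin is $\frac32-4c-c^2+c^3+\frac14c^4\ge\theta$. By (3), (5) and (7), $\mu_\xi\ge\mu_*$.

### Case 2: $\bar\xi\neq p$ is a smooth point of $C$

Let $T$ be the exceptional divisor of the blow-up of the fibre over $\bar\xi$, so $A(T)=2$. Use the coordinates of §2 with $\bar\xi$ in place of $p$. This identifies $T$ with $\mathbb F_1$ and gives a section $g'$ cutting out an anticanonical curve $C'\subset T$.

The curve $C'$ has at worst nodes, cusps and tacnodes. If $\bar\xi$ lies on no line of $C$, this holds because $C'\simeq C$. Otherwise, projection from $\bar\xi$ maps the rest of $C$ onto a nodal cubic, a cuspidal cubic, or a conic with a secant line. The line through $\bar\xi$ maps to a singular point of this cubic, and $C'$ is the strict transform of the cubic together with $e$.

Let $p'$ be the projection of $p$. It is not the centre of $\mathbb F_1\to\mathbb P^2$, since otherwise the line $\bar\xi p$ would be a trisecant and so would lie in $C$. Thus $p'\in C'\setminus e$.

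The fibre $f_0$ through $p'$ is not contained in $C'$. Otherwise a quadric of rank at most $2$ in the pencil would contain the line $\bar\xi p$. This is impossible for admissible pairs. It is also impossible on $X_{\rm node}$, where $y(\bar\xi)\ne0$ and $w(p)\neq0$.

Sections of $L$ are anticanonical sections on $\mathrm{Bl}_C\mathbb P^3$ with multiplicity at least $b$ along the fibre over $p$. Put $r=\operatorname{ord}_T$ and use the sections of Case 1, now centred at $\bar\xi$, with the new coordinate $w$ vanishing at $p$. We obtain:

- $W(1,r,(r-h)_+)$ for $0\le r\le2$;
- $W(3-r,4-r,b)$ with fixed part $(r-2)C'$, for $2\le r\le4-b$.

The two ranges contribute $20-b^3$ and $12-3b^2$ to the volume, and these sum to $V$. Let $\gamma=[(r-2)_+]$. By (6),
$$\begin{aligned}{}[r]&=56-6b^2-4b^3+b^4,&\gamma&=4-2b^3+\tfrac34b^4,\\ [i]&=28-\tfrac32b^2+b^3-b^4,&[j]&=28-\tfrac{15}2b^2+b^3,\\ [n]&=20-b^3-\tfrac14b^4,&[\operatorname{ord}_e]&=28-6b^2+b^3-\tfrac14b^4 .\end{aligned}$$
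The last four values refer to the moving part. Note that
$$[\operatorname{ord}_e]-[j]=N/4\ge0,\qquad[\operatorname{ord}_e]-[n]=2(b-2)^2(b+1)\ge0 .$$

Let $\eta\in T$. We bound $VS(W;\nu)/A_T(\nu)$ at $\eta$ using (4).

- If $\eta\notin f_0$, choose coordinates in which $\eta$ is torus-fixed. The bound is $[\operatorname{ord}_e]+\frac43\gamma$.
- If $\eta=f_0\cap e$, then $(C'\cdot f_0)_\eta\le1$, because $p'\in C'$. The flag $f_0$ gives $\max\{[i],[\operatorname{ord}_e]+\gamma\}$.
- At any other $\eta\in f_0$, the moving part contributes at most $[n]$ to $V\sigma_2$. Indeed, monomials with $n_0\le n\le n_1$ have mean vanishing order $(n_0+n_1)/2$ at $p'$, and $(n_1-n_0)/2$ at a point that is not torus-fixed. The bound is $\max\{[i],[n]+2\gamma\}$.

The margins are
$$\begin{aligned}V-\tfrac12[r]&=4+b^3-\tfrac12b^4\ge4,\\ V-[i]&=\theta+\tfrac12(1-c)^2+2c^3+c^4\ge\theta,\\ V-[\operatorname{ord}_e]-\tfrac43\gamma&=\tfrac{19}{12}+5c+\tfrac12c^2-\tfrac73c^3-\tfrac34c^4>1,\\ V-[n]-2\gamma&=\tfrac{15}4+c+\tfrac32c^2-c^3-\tfrac54c^4>1 .\end{aligned}$$
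So $\mu_\xi\ge\theta$.

### Case 3: $\bar\xi\notin C$, and $Q_\xi$ is smooth at $\bar\xi$

Choose $w$ so that $\{w=0\}$ is a general plane through $\bar\xi$. Its preimage $T$ is the blow-up of this plane at four points. These points and $\bar\xi$ are five distinct points on the smooth conic cut out by $Q_\xi$. So the blow-up $\tilde T$ of $T$ at $\xi$ is a smooth del Pezzo surface of degree $4$. Let $f$ be the new exceptional curve.

Use the following sections:

- $w^sv^{h-s}$ times forms of bidegree $(k,a)=(1,2-s)$, for $0\le s\le h$;
- $w^{h+\sigma}g^\sigma$ times forms of bidegree $(k,a)=(1-\sigma,b-2\sigma)$, for $0\le\sigma\le b/2$.

On $T$ they give the complete series of
$$D=(2k+a)l-k(e_1+\dots+e_4),$$
where $l$ is the line class and the $e_i$ are the exceptional curves. Near $\xi$ there is also the fixed part $(1-k)\Gamma$, and $\operatorname{mult}_\xi\Gamma\le2$. Throughout, $0\le2k-a\le1$. Put
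$$\langle\psi\rangle=3\int_b^2\psi(1,a)\,da+\frac32\int_0^b\psi\Big(\frac{h+a}2,a\Big)da .$$
Then $\langle D^2\rangle=\langle a^2+4ka\rangle=V$, and
$$\gamma:=\langle1-k\rangle=\tfrac12b^3-\tfrac1{16}b^4,\qquad V-[\operatorname{ord}_T]=12+3b^2-\tfrac12b^3-\tfrac{11}{16}b^4\ge9 .$$

Five disjoint $(-1)$-curves meet $f$: four lines and the conic. The negative part of $D-tf$ contains each of these lines with coefficient $n_1=(t-k-a)_+$, and the conic with coefficient $n_2=(t-2a)_+$. The pseudoeffective threshold is $\tau=k+\frac32a$.

To verify this, note that the proposed positive part has degree $k-n_1-n_2$ on the $e_i$, degree $a-2n_1$ on the other six lines, and degree
$$\varphi=t-4n_1-n_2$$
on $f$. These degrees are nonnegative for $t\le\tau$ and vanish at $\tau$. It follows that
$$J:=\Big\langle\int_0^\tau2t\varphi\,dt\Big\rangle=\big\langle2k^2a+5ka^2+\tfrac12a^3\big\rangle=58-\tfrac32b^2-3b^3-\tfrac7{16}b^4 .$$
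So $V\sigma_1\le J+2\gamma$, and the corresponding margin is
$$V-\tfrac12J-\gamma=\tfrac{33}{32}-\tfrac{27}8c-\tfrac9{16}c^2+\tfrac98c^3+\tfrac9{32}c^4\ge\theta .$$

For $\eta\in f$, the moving part contributes $\langle\int(\varphi^2+2\varphi n_\eta)dt\rangle$ to $V\sigma_2$, where $n_\eta\in\{0,n_1,n_2\}$. Put $I_j=\langle\int\varphi n_j\,dt\rangle$. The contribution is at most
$$\tfrac12J-\min\{2I_1+I_2,\ 4I_1-I_2\}.$$
We have $\varphi\le4(\tau-t)$ everywhere, and $\varphi\ge3(\tau-t)$ wherever $n_1>0$. Hence
$$I_1\ge\frac{\langle a^3\rangle}{16}=\frac34-\frac{3b^4}{128}\ge\frac38,\qquad I_2\le\frac{\langle(2k-a)^3\rangle}{12}\le\frac{\langle1\rangle}{12}\le\frac38 .$$
Therefore $V\sigma_2\le\frac12J-2I_1+2\gamma$. This gives a margin of at least
$$\tfrac{131}{64}-\tfrac{77}{16}c-\tfrac{63}{32}c^2+\tfrac{11}{16}c^3+\tfrac{19}{64}c^4\ \ge\ \theta+\tfrac{67}{64}-\tfrac{13}{16}c\ >\ \theta .$$
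So $\mu_\xi\ge\theta$.

### Case 4: $\bar\xi\notin C$ is the vertex of $Q_\xi$

Choose coordinates with $\bar\xi=[0:0:1:0]$, $Q_\xi=Q_1=wy+x^2$ and $Q_0=z^2+\cdots$. The weights $(u_0,w,x,y)=(2,1,1,1)$ give
$$X_0:\quad u_0vz^2+u_1(wy+vx^2)=0 .$$
The chart $u_1=z=v=1$ is $\mathbb A^3_{w,x,y}$, with $u_0=-(wy+x^2)$. The two-dimensional torus preserving $wy/x^2$ acts on it. So an eigenbasis divisor has the form
$$D=a_w\{w=0\}+a_x\{x=0\}+a_y\{y=0\}+\sum_{\kappa\ne0}a_\kappa\{wy+\kappa x^2=0\}.$$

Taking the terms of lowest degree in $x$ degenerates the sections to the monomials on $\{u_0vz^2+u_1wy=0\}$. Let $m_w,m_x,m_y$ be $V$ times their mean exponents. By (1),
$$V-m_w=\tfrac34N,\qquad V-m_x=\tfrac14(2P-N),\qquad V-m_y=-\tfrac14N .$$

A section of $mL$ on $X_0$ that is homogeneous of degree $d$ in $w,x,y$ is divisible by $u_0$ to order at least $(d-2m)_+/2$. The mean of this forced order, normalized in the same way, is
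$$\rho\ge\tfrac12(m_w+m_x+m_y-2V)=\tfrac12V-\tfrac18(2P+N).$$

Each factor $wy+\kappa x^2$ contributes $wy$ to the initial monomial. In each weight space, a subspace defined by a divisibility condition has dimension at most the number of initial monomials satisfying the resulting condition. Hence, up to $o(1)$,
$$Va_w\le m_w,\qquad Va_\kappa\le m_w,\qquad Va_x\le m_x,\qquad Va_y\le m_y-\rho .$$
The monomial valuations with weights $(w,x,y)=(0,1,2)$ and $(2,1,0)$ take the values $m_x+2m_y$ and $m_x+2m_w$ on $VD$, again up to $o(1)$.

Subdivide the orthant along the plane spanned by these two rays. On the resulting toric variety, $wy/x^2$ is a morphism to $\mathbb P^1$. The toric boundary together with any set of distinct fibres over $\mathbb C^*$ is lc. So log canonicity of $(\mathbb A^3,\lambda D)$ can be tested on the coefficients of $D$ and on these two valuations.

The margins are
$$\tfrac34N\ge\tfrac{15}4,\qquad\tfrac14(2P-N)\ge4,$$
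$$V-m_y+\rho\ge\tfrac18(55-48c-18c^2+8c^3+3c^4),$$
$$\tfrac1{12}(2P+5N)\ge\tfrac1{12}(2P-3N)=\tfrac14(9-12c-2c^2+4c^3+c^4).$$
All are at least $\theta$. By Lemma 3, $\mu_\xi\ge\theta$.

### Case 5: $\bar\xi$ is a singular point of $C$

Since $X$ is smooth at $\xi$, the quadric $Q_\xi$ is smooth at $\bar\xi$. Take $Q_1=Q_\xi$.

**(a) $Q_\xi$ is smooth.** Let $T=\{u_0=0\}=\mathrm{Bl}_pQ_\xi$. The line $\bar\xi p$ lies in the quadric that is singular at $\bar\xi$, so it does not lie in $Q_\xi$. There are therefore coordinates $t_1,t_2$ at $\xi$ in which $H_2$ and $H_3$ restrict to $\langle1,t_1,t_2\rangle$ and $\langle1,t_1,t_2,t_1t_2\rangle$.

The class $b'H_2+(a-b')H_3$ then gives the monomials $t_1^it_2^j$ with $i,j\le a$ and $i+j\le2a-b'$. For this polygon,
$$\mathrm{vol}=2a^2-b'^2,\qquad\int i=\int j=a^3-ab'^2+\tfrac13b'^3 .$$
Use the following sections:

- $u_0^su_1^{1-s}$ times forms with $(a,b')=(2,b)$, for $0\le s\le1$;
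- $u_0^{1+\sigma}\varepsilon^\sigma$ times forms with $(a,b')=(2-2\sigma,b-\sigma)$, for $0\le\sigma\le h$.

The second range has fixed part $\sigma C$ near $\xi$. The volumes $24-3b^2$ and $8-b^3$ sum to $V$. We find
$$\gamma:=[\sigma]=\tfrac74-c-\tfrac32c^2-c^3+\tfrac74c^4\le\tfrac74,$$
$$[i]=[j]=\tfrac{95}4-12c-\tfrac92c^2+2c^3-\tfrac54c^4 .$$
The margins are $V-[\operatorname{ord}_T]=12-\frac32b^2-\gamma>4$ and
$$V-[i]-\tfrac43\gamma\ge\tfrac{23}{12}+3c-\tfrac32c^2-3c^3+\tfrac54c^4\ge\theta .$$

**(b) $\bar\xi$ is a node.** Use (2) with weights $(u_0,x,z,w)=(-1,2,2,3)$. The limit is the toric variety $u_0vxz+u_1wy=0$. Its chart at $\xi$ is $\mathbb A^3_{u_0,x,z}$, and eigenbasis divisors are supported on the coordinate planes. By (1), the three margins are $\frac34N,\frac12N,\frac12N$. Since $N\ge5$, Lemma 3 gives $\mu_\xi>1$.

**(c) The remaining point.** For a tacnodal curve, the only singular quadric of the pencil has its vertex at the tacnode, so (a) always applies. For a cuspidal curve there is exactly one further cone. So one point remains, namely the point $u_0=0$ over the cusp in the coordinates of Lemma 2.

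Degenerate to $X_{\rm cusp}$ as in that lemma. On the chart $u_1=y=v=1$ the weights are $(u_0,x,z,w)=(-2,2,3,4)$. Every other point of this chart is covered by Cases 2–4 and 5(a). Lemma 4(2) gives $\mu_\xi\ge\theta$.

By (5), this proves Proposition 5. ∎

## 5. Proof of Theorem A

By (7) and Lemma 2, each applicable number in the table equals $V(1-S(\nu)/A(\nu))$ for a divisorial valuation $\nu$ on $X$. Hence $\inf_\xi\mu_\xi\le\mu$.

If $\xi$ is not special, Proposition 5 gives $\mu_\xi\ge\mu_*\ge\mu$.

If $\xi$ is special, use the degeneration of Lemma 2. Proposition 5 applies to every point of the corresponding chart of $X_0$ except the origin. By Lemma 4(1),
$$\mu_\xi\ge\min\Big\{\mu_*,\ \frac{V(A_{\rm wt}-S_{\rm wt})}{A_{\rm wt}}\Big\}\ge\mu .\qquad∎$$

## 6. Proof of Theorem B

Let $\mathcal N_-$ be the stack of admissible pairs, modulo $\mathrm{PGL}_4$, with $C$ at worst nodal. Let $\mathcal N_+$ be the stack of admissible pairs in which $C$ has no tacnode and $p$ is not a flex.

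**Step 1: stability.** For $c\le c_2<1/5$ we have $\mu_F>0$. Also $N>0$ always. The other numbers in Theorem A have the signs of
$$1-3t(c),\qquad2-7t(c),\qquad7t(c)-2,\qquad3t(c)-1 .$$
So all members of $\mathcal N_-$ are K-stable for $c<c_1$, and all members of $\mathcal N_+$ are K-stable for $c_1<c<c_2$. For $c>c_2$ every admissible pair is K-unstable, so $\mathcal K_c=\varnothing$.

**Step 2: the stacks $\mathcal N_\pm$.** For an admissible pair, the osculating plane at $p$ contains no component of $C$. It cuts out $3p+p_2$, where $p_2$ is a Cartier divisor of degree one, hence a smooth point. We have $p_2=p$ exactly when $p$ is a flex. If $C$ is reducible, then $p_2$ lies on the line.

This construction works in families, since $\mathcal O_C(1)(-3p)$ has $h^0=1$ and $h^1=0$. Its inverse embeds $C$ by $\mathcal O_C(3p+p_2)$.

Thus $\mathcal N_-$ is the stack of nodal genus one curves with two smooth, possibly equal, marked points, where the curve is either irreducible or a cycle of two rational curves with one marking on each. This is Hassett's smooth proper stack $\overline{\mathcal M}_{1,(1/2,1/2)}$ [H]. The reduction morphism from $\overline{\mathcal M}_{1,2}$ only contracts rigid rational tails. It is therefore representable, finite and birational, hence an isomorphism.

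Likewise, $\mathcal N_+$ parametrizes curves with two distinct smooth marked points that are either integral of arithmetic genus one or cycles as above. This is Smyth's proper Deligne–Mumford stack $\overline{\mathcal M}_{1,2}(1)$ [S]. It is isomorphic to $\mathcal P(2,3,4)$ [LP]; see also [I].

**Step 3: the classifying morphism is a closed immersion.** In the appropriate range of $c$, the family $\{\Phi=0\}$ defines a morphism $\psi$ from $\mathcal N_\pm$ to the K-stable locus of the K-moduli stack. That locus is a separated Deligne–Mumford stack, and it is open and saturated over the separated good moduli space [BX, X]. Since $\mathcal N_\pm$ is proper, $\psi$ is proper, and its image is closed in the whole K-moduli stack.

By the Grothendieck–Lefschetz theorem, $\operatorname{Pic}X=\bigoplus\mathbb ZH_i$. The dual basis is given by three curves: a fibre over a point of $C\setminus\{p\}$, a ruling of $F$, and a secant line through $p$. So the $H_i$ are the primitive generators of the nef cone. They have different Iitaka dimensions, so every isomorphism between two such threefolds preserves each $H_i$.

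The morphism given by $H_1$ and $H_3$ recovers $\mathrm{Bl}_C\mathbb P^3\subset\mathbb P^1\times\mathbb P^3$. The unique member $F$ of $|H_3-H_2|$ recovers $p$. Hence isomorphisms of the threefolds correspond bijectively to projective equivalences of the pairs $(C,p)$.

The same holds over the dual numbers. Line bundles lift uniquely because $H^1(\mathcal O_X)=0$, and the sections used above lift because they come from $Z$. So $\psi$ is a proper monomorphism, hence a closed immersion. The stack $\mathcal N_\pm$ is smooth, and the pairs with $C$ smooth are dense in it. Therefore $\psi$ is an isomorphism onto $\mathcal K_c$.

**Step 4: the image is open.** We have $H^1(Z,T_Z)=0$. We also have $H^2(Z,T_Z(-X))=0$, by the Künneth formula and Kodaira vanishing. Hence $H^1(X,T_Z|_X)=0$, and every small deformation of $X$ is again a hypersurface in $Z$. The conditions defining $\mathcal N_\pm$ are open.

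Since $X$ is smooth along $F$, a multiple of the boundary is Cartier in any one-parameter deformation of the pair. Its class is that of a multiple of $F$, and $h^0(kF)=1$ for all $k\ge0$. So the boundary remains $cF$. Thus $\mathcal K_c$ is a connected component of the reduced K-moduli stack.

**Step 5: the GIT quotients.** By [CKSZ, §4], the $t$-semistable pairs are those of $\mathcal N_-$ for $0<t<2/7$, and those of $\mathcal N_+$ for $2/7<t<1/3$. So the coarse space of $\mathcal K_c$ is $\overline{\mathfrak M}^{\rm GIT}(t(c))$. ∎

*Proof of Corollary C.* By Theorem B, $X$ comes from a point of $\mathcal N_-$. At $c=0$ we have $V=28$, and the first four numbers in Theorem A are $\frac52$, $1$, $\frac7{16}$ and $\frac58$. ∎
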